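# A half-cell proof of the bulk-interface correspondence for one dimensional media with inversion symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two inversion symmetric periodic media with different bulk indices support exactly one interface mode in a common band gap. We give a short, self-contained proof of this theorem of Thiang and Zhang. It uses one product of $2\times2$ matrices, one Wronskian identity on half a unit cell, and the intermediate value theorem. The simplicity of the gap edges, and the change of parity across a gap, come out of the proof and are not needed as inputs.

## 1 Introduction

This paper concerns the *bulk-interface correspondence* for one-dimensional continuum models with inversion symmetry. Each band gap of such a model carries a sign, its bulk index, which is the parity of the Bloch mode at the lower edge of the gap. The correspondence says that when two media are joined at an inversion centre of each, a common gap contains exactly one localized mode if their indices differ.

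The role of symmetry in such questions goes back to the work of Shockley [1] and Zak [2] on surface states. For photonic crystals, Xiao–Zhang–Chan [3] related interface modes to Zak phases by matching surface impedances. Lin–Zhang [4] proved the existence of an interface mode using oscillation theory, and Thiang–Zhang [5, Theorem 2.7] proved existence and uniqueness. Further treatments were given by Coutant–Lombard [6], Tsukerman–Markel [7], and most recently Felbacq [8], whose proof is the shortest that we know.

The proofs in [5, 6, 8] work with the solution that decays on a half-line. They differentiate it in the energy to show that its impedance is monotone, and then follow it to the gap edges, where it stops decaying. We avoid both steps by factorizing first. The square of the impedance is a product of two impedances of a *half cell*. Each factor is monotone for an elementary reason, and the gap edges occur where a factor vanishes or blows up.

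The ingredients are classical. The even and odd cell solutions, and the expression of the impedance as a geometric mean, go back at least to Shockley [1] and to the theory of symmetric filter sections [9]. The half-period formula for the monodromy matrix is standard for Hill's equation [10, Theorem 1.1], and the monotonicity of the factors is a form of Foster's reactance theorem [11]. Our contribution is to observe that these facts alone prove the correspondence. All of them are derived below.

**Outline and main results.** Section 2 contains the complete proof. Lemma 2.1 records the two half-cell identities, and Lemma 2.2 reads off their consequences in a band gap. The main result, Theorem 2.3, is the theorem of [5] together with its converse. As an application, Proposition 2.4 identifies the interface energy of a dislocation as the zero of a trace. In Section 3, we compare the argument with the earlier ones. The lattice results of [5] are independent of the continuum theorem, and are not considered here.

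## 2 Inversion symmetric continuum models in one dimension

We work in the setting of [5], with the operator

$$
\mathcal L\psi=-\frac1{\varepsilon(x)}\frac{d}{dx}\left(\frac1{\mu(x)}\frac{d\psi}{dx}\right),\qquad x\in\mathbf R, \tag{2.1}
$$

under two assumptions:

- The functions $\varepsilon,\mu$ are positive, piecewise continuous, and have period one.
- They are even. Hence they are also invariant under $x\mapsto 1-x$.

### 2.1 Preliminaries

Write $u^{[1]}=u'/\mu$. A solution at energy $E\in\mathbf R$ is a function $u$ such that $u$ and $u^{[1]}$ are locally absolutely continuous and $(u^{[1]})'=-E\varepsilon u$. Its **Cauchy data** are $U(x)=(u(x),u^{[1]}(x))^T$.

We use the basic facts about linear ODEs. A solution is determined by its data at one point, it depends analytically on $E$ when these data are fixed, and the Wronskian of two solutions is constant. The reflections $x\mapsto -x$ and $x\mapsto 1-x$ take solutions to solutions, reversing the sign of $u^{[1]}$. In particular, a solution with $u^{[1]}(0)=0$ is even, and one with $u(0)=0$ is odd.

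The **monodromy matrix** $M=M(E)$ is defined by $U(1)=MU(0)$. It is real and has determinant one. Put $\Delta=\frac12\operatorname{tr}M$. A solution satisfies $u(x+1)=\lambda u(x)$ if and only if $MU(0)=\lambda U(0)$. A non-zero solution of this kind with $|\lambda|=1$ is a **Bloch mode**.

The spectral bands consist of the energies admitting a Bloch mode, that is, those with $|\Delta|\le1$. A **band gap** $(\alpha,\beta)$, written $(E_j^+,E_{j+1}^-)$ in [5], is therefore a bounded interval on which $|\Delta|>1$, with $|\Delta|=1$ at both ends. Its **bulk index** is

$$
\gamma=\begin{cases}+1,&\text{if the Bloch mode at }\alpha\text{ is even},\\-1,&\text{if the Bloch mode at }\alpha\text{ is odd}.\end{cases}
$$

Lemma 2.2 will show that $\gamma$ is well defined.

### 2.2 Half-cell impedances

Let $v$ and $w$ be the solutions with Cauchy data $(1,0)^T$ and $(0,1)^T$ at $x=\frac12$. Denote their data at $x=0$ by $(a,c)^T$ and $(b,d)^T$ respectively. Then $a,b,c,d$ are real analytic functions of $E$, with $ad-bc=1$. The **half-cell impedances** are

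$$
p=\frac ac,\qquad q=\frac bd .
$$

**Lemma 2.1.** *The monodromy matrix and its half-trace satisfy*

$$
M=\begin{pmatrix}ad+bc&-2ab\\-2cd&ad+bc\end{pmatrix},\qquad \Delta^2-1=4abcd. \tag{2.2}
$$

*Each of $p,q$ is strictly decreasing on any interval where it is finite.*

**Proof.** Since $v(1-x)=v(x)$ and $w(1-x)=-w(x)$, their data at $x=1$ are $(a,-c)^T$ and $(-b,d)^T$. Thus

$$
M=\begin{pmatrix}a&-b\\-c&d\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}^{-1},
$$

and (2.2) follows from $ad-bc=1$.

Let $u$ be $v$ or $w$, and let a dot denote $\partial/\partial E$. From $(\dot u^{[1]})'=-E\varepsilon\dot u-\varepsilon u$ we get

$$
\big(\dot u\,u^{[1]}-u\,\dot u^{[1]}\big)'=\varepsilon u^2. \tag{2.3}
$$

The expression in parentheses vanishes at $x=\frac12$, where the data do not depend on $E$. Integrating over $[0,\frac12]$ gives $c^2\dot p=-\int_0^{1/2}\varepsilon v^2<0$ and $d^2\dot q=-\int_0^{1/2}\varepsilon w^2<0$. $\square$

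### 2.3 Bulk index and impedances in a band gap

**Lemma 2.2.** *Let $(\alpha,\beta)$ be a band gap. The Bloch mode at $\alpha$ is unique up to a scalar, and is even or odd. With $\gamma$ its parity, the following hold on $(\alpha,\beta)$:*

*(i) The functions $p,q$ are finite, non-zero and of sign $\gamma$, and $f:=(pq)^\gamma$ decreases strictly from $+\infty$ to $0$.*

*(ii) A solution is square integrable near $\pm\infty$ if and only if $U(0)$ is a multiple of $(\pm\gamma\sqrt{pq},\,1)^T$.*

**Proof.** Step 1. By (2.2), $abcd>0$ in the gap, so $p$ and $q$ have a common constant sign $\sigma$. The functions $|p|^\sigma,|q|^\sigma$ are then positive and strictly decreasing. Their limits thus lie in $(0,\infty]$ at $\alpha$, and in $[0,\infty)$ at $\beta$. At either edge $abcd=0$, while $(a,c)$ and $(b,d)$ are non-zero, so at least one of the two limits is $0$ or $\infty$. Hence the product $(pq)^\sigma$ decreases from $+\infty$ to $0$.

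Step 2. If $\sigma=1$, neither $p$ nor $q$ tends to $0$ at $\alpha$, so $ab\neq0$ and $cd=0$ there. By (2.2), the only eigenline of $M(\alpha)$ is spanned by $(1,0)^T$, and the Bloch mode is even. If $\sigma=-1$, neither $|p|$ nor $|q|$ tends to $\infty$ at $\alpha$, so $cd\ne0$ and $ab=0$ there. The only eigenline is spanned by $(0,1)^T$, and the Bloch mode is odd. Thus $\gamma=\sigma$, which proves (i).

Step 3. In the gap, (2.2) reads

$$
M=cd\begin{pmatrix}p+q&-2pq\\-2&p+q\end{pmatrix}.
$$

So $(\pm\gamma\sqrt{pq},1)^T$ are eigenvectors, with eigenvalues $\lambda_\pm=cd\,(p+q\mp2\gamma\sqrt{pq})$. Since $p+q$ has sign $\gamma$ and $\lambda_+\lambda_-=1$, we have $|\lambda_+|<1<|\lambda_-|$. The corresponding solutions $u_\pm$ form a basis and satisfy $u_\pm(x+1)=\lambda_\pm u_\pm(x)$. Hence $u_\pm$ is square integrable near $\pm\infty$ but not near $\mp\infty$, which proves (ii). $\square$

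### 2.4 Interface modes from differing bulk indices

Let $\mathcal L_1,\mathcal L_2$ be two operators of the form (2.1), whose associated quantities we label by subscripts $1,2$. Let $\tilde{\mathcal L}$ act as $\mathcal L_1$ for $x<0$ and as $\mathcal L_2$ for $x>0$. An **interface mode** at energy $E$ is a non-zero $\psi\in L^2(\mathbf R)$ with $\tilde{\mathcal L}\psi=E\psi$. This means that $\psi$ is a solution on each side, and its Cauchy data match at $x=0$.

**Theorem 2.3.** *Suppose that $\mathcal L_1,\mathcal L_2$ have band gaps $(\alpha_1,\beta_1)$, $(\alpha_2,\beta_2)$ with bulk indices $\gamma_1,\gamma_2$, and that*

$$
I=(\alpha_1,\beta_1)\cap(\alpha_2,\beta_2)\neq\emptyset .
$$

*If $\gamma_1\ne\gamma_2$, then $\tilde{\mathcal L}$ has exactly one interface mode with energy in $I$, up to a scalar. Its energy is the unique root of $p_1q_1=p_2q_2$ in $I$. If $\gamma_1=\gamma_2$, there is no such mode.*

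**Proof.** By Lemma 2.2(ii), there is an interface mode at $E\in I$ if and only if

$$
-\gamma_1\sqrt{p_1q_1}=\gamma_2\sqrt{p_2q_2},
$$

and it is then unique up to a scalar. This equation has no solution if $\gamma_1=\gamma_2$. If $\gamma_1=-\gamma_2$, it says that $p_1q_1=p_2q_2$, or equivalently $f_1f_2=1$.

By Lemma 2.2(i), both $f_1$ and $f_2$ are positive, continuous and strictly decreasing on $I$. The lower end of $I$ is $\alpha_1$ or $\alpha_2$, so there one factor tends to $+\infty$ and the other stays away from $0$. The upper end is $\beta_1$ or $\beta_2$, so there one factor tends to $0$ and the other stays bounded. Thus $f_1f_2$ decreases strictly from $+\infty$ to $0$, and takes the value $1$ exactly once. $\square$

For the dislocation model of [5, Proposition 2.8], the equation for the interface energy simplifies further.

**Proposition 2.4.** *Let $\mathcal L_2$ be the translate of $\mathcal L_1$ by half a period, and let $a,b,c,d,\Delta$ refer to $\mathcal L_1$. A band gap with $\Delta<-1$, that is, with edges at Bloch wavenumber $\pi$, contains exactly one interface mode. Its energy is the unique zero of $a+d$ in the gap. A band gap with $\Delta>1$ contains none.*

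**Proof.** The coefficients of $\mathcal L_2$ at $x$ are those of $\mathcal L_1$ at $\frac12-x$. Put $S=\operatorname{diag}(1,-1)$. The matrix carrying Cauchy data from $\frac12$ to $0$ for $\mathcal L_2$ is then

$$
S\begin{pmatrix}a&b\\c&d\end{pmatrix}^{-1}S=\begin{pmatrix}d&b\\c&a\end{pmatrix}.
$$

So the two operators have the same $\Delta$, and $p_2=d/c$, $q_2=b/a$. In a gap, $ad$ and $bc$ have the same sign, whence

$$
\gamma_1\gamma_2=\operatorname{sgn}(p_1p_2)=\operatorname{sgn}(ad)=\operatorname{sgn}\Delta .
$$

When $ad<0$, the equation $p_1q_1=p_2q_2$ reduces to $a^2=d^2$, that is, $a+d=0$. Now apply Theorem 2.3. $\square$

**Remark 1.** Repeating Step 2 of Lemma 2.2 at $\beta$ shows that the Bloch mode there has parity $-\gamma$. This recovers [5, Proposition 2.4], although our proof of the theorem does not use it. Likewise, the impedance functions of [5] are $\xi_R=-\xi_L=\gamma\sqrt{pq}$, so Lemma 2.2 recovers [5, Lemma 2.5].

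**Remark 2.** The proof applies unchanged to $\varepsilon^{-1}\big(-(\psi'/\mu)'+V\psi\big)$, where $\varepsilon,\mu>0$ and the real potential $V$ are even, periodic and locally integrable. Indeed, the terms containing $V$ cancel in (2.3). This includes the Schrödinger operators of [5, Remark 2]. Also, the two media in Theorem 2.3 need not have the same period.

## 3 Comparison with earlier proofs

The strategy of matching monotone impedances is shared with [5, 6, 8]. The saving lies in how the impedance is controlled.

In [5], the change of parity across a gap is proved first, by deforming the coefficients until the gap closes and applying eigenvalue perturbation theory. In [6], it is deduced from the interlacing of the periodic, antiperiodic, Dirichlet and Neumann eigenvalues. Both proofs then differentiate the decaying solution in the energy, integrate over a half-line, and identify its limits at the gap edges with Bloch modes.

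The closest argument to ours is Felbacq's [8, Lemma 2.2 and Theorem 4.1]. It already obtains the change of parity as a consequence of monotonicity, and it expresses the impedance as a square root of the ratio of the off-diagonal entries of $M$. It still relies on two further inputs:

- Monotonicity comes from an analytic family of decaying solutions, whose energy derivatives must also decay at infinity.
- Continuity of the decaying line up to the gap edges comes from the hypothesis that $M\ne\pm\mathrm{Id}$ there. This is true for every open gap, but its usual proof is a separate analysis of the first two derivatives of $\Delta$; see [4, Section 2].

Writing the ratio of the off-diagonal entries as $pq$ removes both inputs. The only solutions that we differentiate have fixed initial data on a compact interval, and the only limits that we take are those of the scalar quotients $a/c$ and $b/d$. The degenerate case $M=\pm\mathrm{Id}$ excludes itself. It would require one of $p,q$ to vanish and the other to blow up at the same end of a gap, which is impossible for two decreasing functions of the same sign.
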